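\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}

\title[Recurrence relations characterize iterative families]
{Recurrence Relations for Graph Polynomials Characterize Iterative Families of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all sequences of finite graphs on which every graph polynomial
definable in Monadic Second Order Logic satisfies a linear recurrence with
constant coefficients. Up to splitting the indices into arithmetic progressions,
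they are exactly the families built by repeating one operation which adds a
bounded number of vertices and edges. This is the converse of a theorem of
Fischer and Makowsky. Noy and Rib\'o conjectured a converse of this kind for the
Tutte polynomial alone, where it is known to fail. We also prove the
corresponding characterization for dense families of ordered graphs.
\end{abstract}

\maketitle
\sloppy

\section{Introduction}

Graph polynomials computed along paths, cycles, ladders or wheels tend to be
C-finite, that is, to satisfy linear recurrences whose coefficients do not depend
on the index. N.~L.~Biggs, R.~M.~Damerell and D.~A.~Sands \cite{BDS} called a
family of graphs \emph{recursive} when its Tutte polynomials have this property.
M.~Noy and A.~Rib\'o \cite{NR} showed that a family is recursive whenever it is
built by repeating a fixed local construction. E.~Fischer and J.~A.~Makowsky
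\cite{FM} proved that on such families all graph polynomials definable in Monadic
Second Order Logic (MSOL) are C-finite. For the MSOL$_G$-polynomials, whose
definitions do not use sets of edges, their theorem covers all \emph{iteratively
constructible} families, including dense ones. T.~Kotek and J.~A.~Makowsky
\cite{KM} passed to bi-iterative families, where the recurrences have C-finite
coefficients.

Each of these theorems leads from a construction to a recurrence. They leave open
whether other families might have recurrences for quite different reasons. Noy
and Rib\'o conjectured that every recursive family is recursively constructible,
but C.~Bouey, C.~Graves, A.~Ostrander and G.~Palma \cite{BGOP} found
counterexamples. In this paper we show that the recurrences do force the
construction once all definable polynomials are taken into account. Our main
result is:

\begin{thm}[Informal]\label{main1}
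All MSOL-polynomials are C-finite on a sequence of graphs if and only if, apart
from finitely many terms, the sequence interlaces finitely many bounded
iteratively constructible families.
\end{thm}

Nothing is assumed about the sequence. It need not be known to have bounded width
or to be computable, and no maps between consecutive graphs are given. We use only
polynomials defined without an order on the vertices, so the hypothesis concerns
graph invariants. The proof also gives a normal form: the graphs consist of a fixed
core and finitely many periodic strips of linearly growing lengths.

In \cite{KM} graphs carry a linear order which the formulas may use. Under this
convention the dense half of the theorem of \cite{FM} has a converse as well:

\begin{thm}[Informal]\label{main2}
A sequence of graphs can be ordered so that all MSOL$_G$-polynomials are C-finite
on it if and only if, apart from finitely many terms, it interlaces finitely many
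iteratively constructible families.
\end{thm}

The proof extracts two kinds of information from the recurrences. The
\emph{degrees} of the polynomials control definable optimization problems. They
show that, after a bounded number of vertices and all small components are
removed, the graphs consist of a bounded number of long thin tubes. The
\emph{coefficients} control correlations along these tubes, and a fourth moment
argument shows that the tubes are periodic. The closest precedent for the second
step is the work of J.~P.~Bell and S.~Chen \cite{BC} on power series with
coefficients from a finite set. There the positions of the coefficients are given,
whereas in an unlabeled graph they have to be found.

Section \ref{se:seq} treats C-finite sequences of polynomials. Sections
\ref{se:fam} and \ref{se:msol} contain the definitions and lemmas concerning graph
families and MSOL. Section \ref{se:cyc} proves periodicity for colored cycles and
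paths. The exact forms of Theorems \ref{main1} and \ref{main2} are Theorems
\ref{formal1} and \ref{formal2}, proved in Sections \ref{se:one} and \ref{se:two}.
Sections \ref{se:ex} and \ref{se:con} give examples and open problems.

\section{C-finite sequences of polynomials}\label{se:seq}

A sequence $f_n$ in a field is \emph{C-finite} if it is annihilated by a monic
polynomial in the shift operator. The one of least degree is its \emph{minimal
polynomial}. For sequences of polynomials the field is that of rational functions.

We say that a property of a sequence holds \emph{piecewise} if there are $m\geq1$
and $n_0$ such that it holds for each of the $m$ subsequences indexed by
$n_0+i+mn$, where $0\leq i<m$. A sequence is C-finite if and only if it is
piecewise C-finite. Throughout, ``bounded'' and $O(\cdot)$ refer to constants
independent of $n$.

In characteristic zero, a C-finite sequence is piecewise either zero or
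\emph{non-degenerate}. The latter means that it is a non-empty sum
\begin{equation}\label{eq:exp}
f_n=\sum_i P_i(n)\lambda_i^n
\end{equation}
with non-zero polynomials $P_i$ and non-zero $\lambda_i$, where no
$\lambda_i/\lambda_j$ with $i\neq j$ is a root of unity. We need three known
theorems.

\begin{thm}[Skolem--Mahler--Lech]\label{sml}
A non-degenerate sequence over a field of characteristic zero has finitely many
zeros.
\end{thm}

\begin{thm}[Hadamard quotient theorem \cite{vdP}]\label{hq}
Let $u_n$ and $v_n$ be C-finite over a field of characteristic zero, with
$v_n\neq0$ for all $n$. If all $u_n/v_n$ lie in one finitely generated ring, then
$u_n/v_n$ is C-finite.
\end{thm}

\begin{thm}[Kronecker's theorem in several variables \cite{Boyd}]\label{kron}
Let $\chi$ be a non-zero polynomial with integer coefficients such that
$\log|\chi|$ has mean zero on the unit torus. Then $\chi$ is, up to sign, a product
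of a monomial and of cyclotomic polynomials evaluated at Laurent monomials.
\end{thm}

The next statement is a form of Fatou's lemma.

\begin{lem}\label{fatou}
The minimal polynomial of a C-finite sequence $f_n\in\Z[\bar x]$ has its
coefficients in $\Z[\bar x]$. In particular, $f_n$ stays C-finite when
indeterminates are identified or set to $1$.
\end{lem}

\begin{proof}
Let $V$ be the $\Q(\bar x)$-span of the shifts of the sequence, and $s=\dim V$. An
element of $V$ is determined by its first $s$ terms. The elements with all terms in
$\Z[\bar x]$ therefore form a finitely generated $\Z[\bar x]$-module. It spans $V$
and is stable under the shift. So the eigenvalues of the shift are integral over
$\Z[\bar x]$, and this ring is integrally closed.
\end{proof}

\subsection{Degrees}
The following lemma is essentially known; compare \cite{Gar}, whose method we
follow. We extend the degree in $t$ to algebraic functions by expanding them as
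Puiseux series in $t^{-1}$.

\begin{lem}\label{deg}
Let $\mathbb F$ have characteristic zero and let $f_n\in\mathbb F[t,t^{-1}]$ be
C-finite.
\begin{enumerate}
\item Piecewise, either $f_n=0$, or $\deg f_n$ is an affine function of $n$ and
the leading coefficient is C-finite.
\item If $f_n$ is non-degenerate as in Eq.~\eqref{eq:exp}, then
$\deg f_n=n\max_i\deg\lambda_i+O(1)$ for large $n$.
\item If $f_n$ involves a bounded number of powers of $t$, then piecewise
$f_n=\sum_jc_j(n)t^{N_j(n)}$, a finite sum with $c_j$ C-finite and $N_j$ affine.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we may assume that $f_n$ is non-degenerate. Let $a=\max_i\deg\lambda_i$.
Write the roots of degree $a$ as $\mu_it^a(1+\varepsilon_i)$, where $\mu_i$ is a
constant and $\deg\varepsilon_i<0$. By the binomial theorem, for some $e\geq1$,
\[
\sum_{\deg\lambda_i=a}P_i(n)\lambda_i^n=t^{an}\sum_{j\geq j_0}g_j(n)\,t^{-j/e},
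\]
where each $g_j(n)$ is a combination of the $\mu_i^n$ with coefficients polynomial
in $n$. Choose $m$ such that each $(\mu_i/\mu_{i'})^m$ is $1$ or is not a root of
unity. The left side does not vanish identically on any residue class modulo $m$.
On such a class, take the least $j$ for which $g_j$ is not identically zero. By
Theorem \ref{sml}, $g_j$ has finitely many zeros there. The remaining roots
contribute terms of degree at most $a'n+O(1)$ with $a'<a$. So for large $n$ in the
class, the leading term of $f_n$ is $g_j(n)t^{an-j/e}$. This proves (1) and (2).
For (3), subtract the leading term, which is piecewise C-finite, and repeat.
\end{proof}

\begin{lem}\label{pen}
Let $f_n\in\Z[x,y]$ be C-finite with $f_n(0,0)\neq0$ for all $n$. For every large
enough integer $c$ the following holds: if $x^\alpha y^\beta$ maximizes
$\beta-c\alpha$ among the monomials of $f_n$, then $\alpha$ is bounded.
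\end{lem}

\begin{proof}
We may assume that $f_n$ is non-degenerate. Let $T^s+\sum_je_jT^{s-j}$ be its
minimal polynomial, so $e_j\in\Z[x,y]$. Let $h_n(c)\geq0$ be the maximum in
question. It is the degree in $t$ of $f_n(xt^{-c},yt)$. This substitution is an
embedding of fields, so it preserves non-degeneracy. The largest degree of a root
of a monic polynomial is the maximum of $(\deg e_j)/j$. Hence Lemma \ref{deg}(2)
gives
\[
h_n(c)=a(c)\,n+O(1),\qquad
a(c)=\max\Big\{\frac{\beta-c\alpha}{j}: x^\alpha y^\beta\text{ occurs in }e_j\Big\}.
\]
We have $a(c)\geq0$. For large $c$ the terms with $\alpha>0$ are negative, so
$a(c)$ is eventually constant. For such $c$, a maximizing monomial of $f_n$
satisfies $\alpha\leq h_n(c-1)-h_n(c)=O(1)$.
\end{proof}

\subsection{Small coefficients}

\begin{lem}\label{sparse}
Let $f_n\in\Z[\bar x]$ be C-finite, and let the sum of the absolute values of its
coefficients grow at most polynomially in $n$.
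\begin{enumerate}
\item There are $m\geq1$ and monomials $u_1,\dots,u_s$ in $\bar x$ such that
$\prod_i(1-u_it^m)\cdot\sum_nf_nt^n$ is a polynomial.
\item There is a non-zero $D\in\Z[\bar x]$ such that $Df_n$ has a bounded number of
monomials.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi\in\Z[\bar x][T]$ be the minimal polynomial and $s$ its degree. The Hankel
determinant $\det(f_{i+j})_{0\leq i,j<s}$ is non-zero. At every point $\bar z$ of
the unit torus where it does not vanish, $\chi(\bar z,T)$ is the minimal polynomial
of $f_n(\bar z)$. This sequence grows at most polynomially, so the roots of
$\chi(\bar z,T)$ lie in the closed unit disc. By Jensen's formula, $\log|\chi|$ has
mean zero on the torus. By Theorem \ref{kron} there is $m$ such that $\lambda^m$ is
a Laurent monomial for every non-zero root $\lambda$ of $\chi$. Being integral over
$\Z[\bar x]$, it is a monomial. This gives (1). It follows that piecewise
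$f_n=\sum_uR_u(n)u^n$, with finitely many monomials $u$ and
$R_u\in\Q(\bar x)[n]$. For (2), let $D$ be a common denominator of all the $R_u$.
\end{proof}

\section{Iterative graph families}\label{se:fam}

Graphs are finite and simple and are considered up to isomorphism. We use the
terminology of \cite{FM,KM}. A \emph{$k$-graph} is a graph in which each vertex has
one of $k$ labels. The \emph{basic operations} are the following:
\begin{enumerate}
\item $Add_i$ creates a vertex with label $i$;
\item $\rho_{i\to j}$ changes label $i$ to label $j$;
\item $\eta_{i,j}$ joins all vertices with label $i$ to all vertices with label $j$;
\item $\eta^b_{i,j}$ acts as $\eta_{i,j}$ if at most $b$ vertices have these
labels, and does nothing otherwise;
\item $\delta_{i,j}$ deletes the edges between labels $i$ and $j$.
\end{enumerate}

\begin{defn}
A family $G_n$ is \emph{iteratively constructible} if its members can be labeled so
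that $G_{n+1}=F(G_n)$ for a fixed composition $F$ of basic operations. It is
\emph{bounded} if $F$ can be chosen without operations $\eta_{i,j}$.
\end{defn}

Our normal form is the following.

\begin{defn}[Schemes]
A \emph{scheme} $S$ consists of a graph $K$, the \emph{core}, and $s\geq0$
\emph{strips}. Strip $j$ is given by a non-empty graph $Q_j$, its \emph{cell}, a
relation $\nu_j\subseteq V(Q_j)^2$, and relations
$\alpha_j,\beta_j,\omega_j\subseteq V(Q_j)\times V(K)$.

For $\bar\ell\in\N^s$ with all $\ell_j\geq2$, the graph $S(\bar\ell)$ consists of
$K$ and, for each $j$, a row of $\ell_j$ copies of $Q_j$. Each copy is joined to
the next one according to $\nu_j$. The first copy is joined to $K$ according to
$\alpha_j$, the last according to $\omega_j$, and the others according to
$\beta_j$. A strip is \emph{loose} if $\nu_j=\emptyset$ and
$\alpha_j=\beta_j=\omega_j$. For vertex-colored graphs, the core and the cells are
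colored.
\end{defn}

\begin{example}
Wheels have core $K_2$ and one strip with cell $K_1$. Prisms and M\"obius ladders
have core $K_2$ and one strip with cell $K_2$. The graphs $K_{3,n}$ have one loose
strip.
\end{example}

\begin{lem}\label{build}
If $\bar a,\bar b\in\N^s$ and all $b_j\geq2$, then $S(\bar an+\bar b)$ is a bounded
iteratively constructible family.
\end{lem}

\begin{proof}
Give private labels to the vertices of the core and of the last two copies in each
strip, and one further label to all other vertices. To lengthen a strip, delete the
edges between its last two copies, add a new copy between them using spare labels
and operations $\eta^2_{i,j}$, and relabel. One step does this $a_j$ times for
strip $j$.
\end{proof}

\subsection{Tubes}
We write $\Gamma(L)$ for the set of neighbors of vertices of $L$, and $B(v,r)$ for
the subgraph induced by the ball of radius $r$ around $v$. The diameter of a set of
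vertices is measured in the whole graph.

\begin{defn}
An \emph{$M$-tube} of length $m\geq1$ is a sequence $L_0,\dots,L_{m+1}$ of pairwise
disjoint non-empty sets of vertices, its \emph{layers}, such that
\begin{enumerate}
\item $L_i\cup L_{i+1}$ has diameter at most $M$ for $0\leq i\leq m$;
\item $L_{i+1}=\Gamma(L_i)\setminus(L_{i-1}\cup L_i)$ for $1\leq i\leq m$.
\end{enumerate}
Its \emph{interior} is $L_1\cup\dots\cup L_m$.
\end{defn}

Edges can leave the interior only from $L_1$ and $L_m$. If $M$ and the degrees are
bounded, then so are the sizes of the layers and the number of these edges.

The next lemma finds tubes which are long compared with their thickness. It combines
a descent as in Brown's lemma \cite{Brown} with the three-branch argument for
path-width, which goes back to Parsons \cite{Par}.

\begin{lem}\label{ramsey}
For every $w\in\N$ and every function $c:\N\to\N$ there is $R$ with the following
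property. Let $H$ have path-width at most $w$, and let $v$ lie in a component of
diameter at least $2R$. Then for some $M\leq R$ there is an $M$-tube of $H$ of
length greater than $c(M)$ inside $B(v,R)$.
\end{lem}

\begin{proof}
Put $r_0=0$, $r_{j+1}=3r_j+c(2r_j+1)+3$ and $R=r_1+\dots+r_{w+1}$. We maintain a
vertex $o$ and a number $j$ such that $B(o,r_{j+1})$ has path-width at most $j$,
starting from $o=v$ and $j=w$. If some $u\in B(o,r_{j+1})$ has a ball $B(u,r_j)$ of
path-width less than $j$, we replace $(o,j)$ by $(u,j-1)$. The process stops with
$j\geq0$. Put $r=r_j$, $r'=r_{j+1}$ and $B=B(o,r')$. Then $B\subseteq B(v,R)$.

Fix a path decomposition of $B$ with bags of size at most $j+1$. Call $B(u,r)$
\emph{small} if $d(o,u)\leq r'-r$. A small ball lies in $B$ and has path-width at
least $j$, so it contains a whole bag of size $j+1$. Given three disjoint small
balls, one of their three bags lies between the other two. Since balls are
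connected, the corresponding ball meets every path in $B$ between the other two
balls.

There is a vertex at distance $r'-r$ from $o$. Let $C$ be its component in
$B-B(o,r)$. For $2r<i\leq r'-r$ let $L^i$ be the set of vertices of $C$ at distance
$i$ from $o$. These sets are non-empty.

Suppose that $u,u'\in L^i$ and $d(u,u')>2r$. The small balls around $o,u,u'$ are
then disjoint. A path in $C$ joins $u$ to $u'$ and avoids $B(o,r)$. A shortest path
from $o$ to $u$ avoids $B(u',r)$: a common vertex would be at distance at least
$i-r$ from $o$, hence within $r$ of both $u$ and $u'$. Likewise, a shortest path
from $o$ to $u'$ avoids $B(u,r)$. So none of the three balls separates the other
two, a contradiction.

Thus each $L^i$ has diameter at most $2r$. Every vertex of $L^{i+1}$ has a neighbor
in $L^i$, and for $2r+1<i<r'-r$ all neighbors of $L^i$ lie in
$L^{i-1}\cup L^i\cup L^{i+1}$. The sets $L^i$ therefore form a $(2r+1)$-tube of
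length $r'-3r-2>c(2r+1)$.
\end{proof}

\section{Graph polynomials and MSOL}\label{se:msol}

MSOL extends first order logic by quantifiers over subsets of the universe. We refer
to \cite{CE} for background. An MSOL formula $\Phi$ over a finite relational
vocabulary defines the \emph{MSOL-polynomial}
\[
p(\A)=\sum_{U_1,\dots,U_k:\ \A\models\Phi(U_1,\dots,U_k)}x_1^{|U_1|}\cdots x_k^{|U_k|}
\]
of a finite structure $\A$. By Lemma \ref{fatou}, it makes no difference below if
some indeterminates are identified or set to $1$.

A graph is represented by its incidence structure, with universe $V\cup E$ and
\emph{without} an order. Vertex colors, always from a fixed finite set, are unary
relations. The independence, matching and domination polynomials are examples of
MSOL-polynomials. The \emph{MSOL$_G$-polynomials} of an ordered graph are those of
the structure $(V;E,<)$, whose universe is $V$.

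\begin{thm}[\cite{FM}; see also {\cite[Section 6]{KM}}]\label{fm}
Let $G_n$ be iteratively constructible, with the vertices ordered by their time of
creation. Every MSOL$_G$-polynomial is C-finite on $G_n$. If the family is bounded,
then every MSOL-polynomial is C-finite on $G_n$.
\end{thm}

\begin{defn}
A sequence of structures is \emph{recurrent} if every MSOL-polynomial is C-finite on
it.
\end{defn}

\subsection{Transductions}
A \emph{transduction} chooses a fixed number of subsets of a structure, its
\emph{parameters}, subject to an MSOL condition. It then defines an \emph{output}
structure by MSOL formulas, inside a fixed number of copies of the universe. A
formula about the output translates into a formula about the input and the
parameters, in which each set is replaced by its parts in the copies
\cite[Chapter 7]{CE}. Hence the sum of an MSOL-polynomial of the output over all
admissible parameters is an MSOL-polynomial of the input.

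\begin{rem}[Local relations]\label{local}
Fix $d$. A graph of bounded degree has a coloring with a bounded number of colors in
which distinct vertices at distance at most $2d$ have distinct colors. A vertex
within distance $d$ of $u$ is then determined by $u$ and its color. So a binary
relation whose pairs are at distance at most $d$ is described by a bounded number of
sets, and MSOL can quantify over such relations.
\end{rem}

\begin{lem}\label{tools}
Let $\A_n$ be recurrent. Then $\A_n$ has $O(n)$ elements. Moreover, for a
transduction with at least one output on each $\A_n$, the following hold.
\begin{enumerate}
\item If all outputs on $\A_n$ are isomorphic to $\B_n$, then $\B_n$ is recurrent.
\item Let $\varphi(W)$ be a formula which always holds for $W=\emptyset$. If the
largest size of a set satisfying $\varphi$ in an output on $\A_n$ is $o(n)$, then it
is bounded.
\item Let $\varphi(U,W)$ be a formula which always holds for $U=W=\emptyset$. There
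is $c$ such that $|U|$ is bounded whenever an output on $\A_n$ and a pair satisfying
$\varphi$ in it are chosen to maximize $|W|-c|U|$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound on the size is Lemma \ref{deg}(1) for $x^{|\A_n|}$. For (1), let
$v_n\geq1$ count the admissible parameters. Both $v_n$ and $v_np(\B_n)$ are
C-finite for every MSOL-polynomial $p$. Their quotient lies in $\Z[\bar x]$, so
Theorem \ref{hq} applies. For (2) and (3), sum $y^{|W|}$, respectively
$x^{|U|}y^{|W|}$, over all parameters and all solutions of $\varphi$. No
cancellation occurs, so Lemma \ref{deg}(1), respectively Lemma \ref{pen}, gives the
claim.
\end{proof}

A digraph is \emph{functional} if all out-degrees are at most $1$. Paths have no
repeated vertices.

\begin{lem}\label{paths}
In the situation of Lemma \ref{tools}, let every output carry a functional digraph.
There is $c$ such that, for every $n$, some output on $\A_n$ has at most $c$
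disjoint directed paths whose union meets every directed path with more than $c$
vertices.
\end{lem}

\begin{proof}
Apply Lemma \ref{tools}(3) to the statement that $W$ is a union of disjoint directed
paths and $U$ is the set of their first vertices. This is an MSOL statement, since a
set of arcs is given by the set of their tails. A maximizing family has a bounded
number of paths. A further disjoint path with more than $c$ vertices would increase
$|W|-c|U|$. Finally, enlarge $c$ to bound the number of paths as well.
\end{proof}

We also use two results on tree-width.

\begin{thm}[Robertson and Seymour \cite{RS}]\label{grid}
For each $k$, the graphs without the $k\times k$ grid as a minor have bounded
tree-width.
\end{thm}

\begin{thm}[Boja\'nczyk and Pilipczuk \cite{BP}]\label{bp}
For each $k$ there are $k'$ and a transduction on incidence structures of graphs with
the following properties. Every output is a rooted tree decomposition of the input
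of width at most $k'$. Every graph of tree-width at most $k$ has an output. (The
underlying tree is allowed to be a forest.)
\end{thm}

\section{Colored cycles and paths}\label{se:cyc}

A colored cycle has no distinguished origin, so a polynomial cannot simply list its
colors by position. It can, however, list their correlations. That correlations of
higher order determine a cyclic word is known from crystallography \cite{GM}. Here we
show that recurrences for the correlations of orders two and four force periodicity.
We write $v+s$ for the $s$-th successor of a vertex $v$.

\begin{lem}\label{cycles}
Let $\A_n$ be recurrent, where $\A_n$ is a disjoint union of a bounded number of
vertex-colored directed cycles. There is $p\geq1$ such that $v$ and $v+p$ have the
same color for all but a bounded number of vertices $v$.
\end{lem}

\begin{proof}
The set of exceptions is definable, so by Lemma \ref{tools}(2) it suffices to find
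$p$ with $o(n)$ exceptions. This property passes from $p$ to its multiples. We may
therefore treat finitely many progressions of indices, and finitely many groups of
cycles, separately.

By Lemma \ref{deg}(3) applied to $\sum_Zt^{|Z|}$, where $Z$ ranges over the cycles,
the lengths are piecewise given by finitely many affine functions of $n$. Fix one of
them, $N=N(n)$. We may assume $N\to\infty$. Let $\mathcal Z$ be the set of cycles of
length $N$.

Let $g$ be a function from the vertices to a fixed finite set of integers, with
definable level sets. Put
\begin{align*}
a_g(x)&=\sum_{Z\in\mathcal Z}\ \sum_{v\in Z}\ \sum_{0\leq s<N}g(v)g(v+s)x^s,\\
b_g(x_1,x_2,x_3)&=\sum_{Z\in\mathcal Z}\ \sum_{v\in Z}\ \sum_{0\leq s_1,s_2,s_3<N}
g(v)\prod_{i=1}^3g(v+s_i)x_i^{s_i}.
\end{align*}
If instead we sum over all cycles with the weight $t^{|Z|}$, we obtain integer
combinations of MSOL-polynomials, since $s$ is the size of the interval $[v,v+s)$.
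Extracting the coefficient of $t^{N(n)}$ by Lemma \ref{deg}(3) shows that $a_g$ and
$b_g$ are C-finite. All their coefficients are $O(N)$, so Lemma \ref{sparse} applies
to them.

Choose an origin on each $Z\in\mathcal Z$, so that $g$ restricts to a function $g_Z$
on $\Z/N\Z$. Let $\widehat{g_Z}(\zeta)=\sum_ig_Z(i)\zeta^i$ for $\zeta^N=1$. At
$N$-th roots of unity,
\begin{align}
a_g(\zeta)&=\sum_Z|\widehat{g_Z}(\zeta)|^2,\label{eq:a}\\
b_g(\zeta_1,\zeta_2,\zeta_3)&=\sum_Z\widehat{g_Z}(\zeta_1)\widehat{g_Z}(\zeta_2)
\widehat{g_Z}(\zeta_3)\overline{\widehat{g_Z}(\zeta_1\zeta_2\zeta_3)}.\label{eq:b}
\end{align}

Let $f(v)\in\{1,\dots,q\}$ be the color of $v$. Lemma \ref{sparse}(2) gives a
non-zero $D(x)=\sum_{j=0}^dd_jx^j$ such that $Da_f$ has a bounded number of
monomials. We may assume $d\geq1$ and $d_0d_d\neq0$. Then
$|D(\zeta)|\,a_f(\zeta)=O(N)$ uniformly in $\zeta$. From now on let
\[
g(v)=\sum_{j=0}^dd_jf(v+j).
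\]
Since $|\widehat{g_Z}(\zeta)|=|D(\zeta)|\,|\widehat{f_Z}(\zeta)|$, Eq.~\eqref{eq:a}
for $f$ yields $|\widehat{g_Z}(\zeta)|^2=O(N)$. By Eq.~\eqref{eq:b}, $b_g=O(N^2)$ at
all triples of $N$-th roots of unity.

Lemma \ref{sparse}(2) also gives a non-zero polynomial $D'$ with $D'b_g=O(N)$ on the
unit torus. So $b_g=O(N/\varepsilon)$ wherever $|D'|>\varepsilon$. The Haar measure
of the closed set $\{|D'|\leq\varepsilon\}$ tends to $0$ with $\varepsilon$, and the
triples of $N$-th roots of unity become equidistributed. Consequently
\begin{equation}\label{eq:upper}
N^{-3}\sum_{\zeta_1,\zeta_2,\zeta_3}|b_g(\zeta_1,\zeta_2,\zeta_3)|^2=o(N^4).
\end{equation}
By Parseval's identity, the left side is the sum of the squares of the coefficients
of $b_g$. Expanding the squares and summing over $s_1,s_2,s_3$ first, we find that it
equals
\[
\sum_{Z,Z'\in\mathcal Z}\ \sum_{h\bmod N}\Big(\sum_ig_Z(i)g_{Z'}(i+h)\Big)^4
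\ \geq\ \sum_{Z\in\mathcal Z}\Big(\sum_ig_Z(i)^2\Big)^4 .
\]
As $g$ takes integer values, Eq.~\eqref{eq:upper} shows that it is non-zero at only
$o(N)$ vertices of these cycles.

Put $p=(q^d)!$ and suppose that $g$ vanishes at $v,\dots,v+p$. Along this stretch,
the windows $(f(v+i),\dots,f(v+i+d-1))$ are successive images under one invertible
linear map. They take at most $q^d$ values. So they return to the initial window
after at most $q^d$ steps, and $f(v+p)=f(v)$. This holds for all but $o(N)$ vertices,
and $N=O(n)$.
\end{proof}

\begin{lem}\label{func}
Let $\A_n$ be a recurrent sequence of vertex-colored functional digraphs. There is
$p\geq1$ such that, on every directed path $v_1,\dots,v_m$ in $\A_n$, the vertices
$v_i$ and $v_{i+p}$ have different colors for only a bounded number of
$i\leq m-p$.
\end{lem}

\begin{proof}
Take $c$ and the paths of Lemma \ref{paths} for the identity transduction. Let $W$ be
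their union and $W^+$ the set of vertices reachable from $W$. A walk can leave $W$
only at the last vertex of one of the paths, and it then visits at most $c$ vertices
before it returns to $W$, repeats or stops. So $|W^+\setminus W|\leq c^2$.

Let $K$ be the set of last vertices of directed paths with $c+1$ vertices. This set
is definable without parameters. We have $K\subseteq W^+$ and
$|W\setminus K|\leq c^2$. Hence the digraph induced on $K$ differs from the chosen
paths in a bounded number of vertices and arcs. Delete its vertices of in-degree at
least $2$, whose number is bounded. A bounded number of disjoint directed paths and
cycles remains. Close each of these paths into a cycle.

The resulting sequence is recurrent by Lemma \ref{tools}(1). Let $p$ be given for it
by Lemma \ref{cycles}. On the given path, $v_i\in K$ for $i>c$. So for all but a
bounded number of $i$, the vertices $v_i,\dots,v_{i+p}$ are consecutive on one of the
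cycles, and the claim follows.
\end{proof}

\section{Statement and proof of Theorem \ref{main1}}\label{se:one}

\begin{thm}\label{formal1}
For any sequence $G_n$ of graphs the following are equivalent.
\begin{enumerate}
\item $p(G_n)$ is C-finite for every MSOL-polynomial $p$.
\item Piecewise, $G_n\cong S(\bar an+\bar b)$ for a scheme $S$ and vectors
$\bar a,\bar b$ of non-negative integers with all $b_j\geq2$.
\item Piecewise, $G_n$ is a bounded iteratively constructible family.
\end{enumerate}
The implication from (1) to (2) also holds for vertex-colored graphs.
\end{thm}

Lemma \ref{build} shows that (2) implies (3), and Theorem \ref{fm} that (3) implies
(1). In the rest of this section, $G_n$ is a recurrent sequence of vertex-colored
graphs.

\subsection{Degrees and path-width}

\begin{lem}\label{width}
There is $\Delta$ such that the set $X_n$ of vertices of degree greater than $\Delta$
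has bounded size. The graphs $H_n=G_n-X_n$ are recurrent and have bounded path-width.
\end{lem}

\begin{proof}
Apply Lemma \ref{tools}(3) with $U$ a set of vertices and $W$ the set of edges
meeting $U$. A maximizing $U$ has bounded size, and each vertex outside $U$ has at
most $c$ neighbors outside $U$. This gives $\Delta$. The graphs $H_n$ are recurrent
by Lemma \ref{tools}(1).

There is a transduction whose outputs are the minors of a graph, and the class of
square grids is MSOL-definable; see \cite{CE,Seese}. Let $\varphi(W)$ say that $W$ is
empty, or that the output is a square grid and $W$ is its set of vertices of degree
at most $3$. Such sets have size $O(\sqrt n)$, hence bounded size by Lemma
\ref{tools}(2). By Theorem \ref{grid}, $H_n$ has bounded tree-width.

Now apply Lemma \ref{paths} to the transduction of Theorem \ref{bp}, with arcs
directed from children to parents. We obtain a tree decomposition of $H_n$ of bounded
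width and at most $c$ directed paths in its forest. The nodes of these paths and their
ancestors form a subforest with at most $c$ leaves, hence with at most $c$ branching
nodes. The other nodes form trees with at most $c$ levels. After the branching nodes
are deleted, each component is such a tree, or a path with such trees attached. So the
forest has bounded path-width. In a path decomposition of the forest, replace each
node by its bag. The result is a path decomposition of $H_n$ of bounded width.
\end{proof}

\subsection{Covering by tubes}

\begin{lem}\label{cover}
There is $R$ such that each $H_n$ has a bounded number of $R$-tubes with the following
properties. Their interiors are disjoint, and they cover all but a bounded number of
the vertices lying in components of diameter at least $2R$.
\end{lem}

\begin{proof}
Fix $M$. Consider the statement that $W$ is a disjoint union of interiors of
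$M$-tubes and $U$ consists of one vertex from the layer $L_1$ of each. It is
expressible in MSOL by Remark \ref{local}. Indeed, we can quantify over the relations
which assign to each vertex of $W$ its own layer, the preceding layer and the
following layer, and require that they describe tubes. Lemma \ref{tools}(3) gives a
constant $c(M)$ and, for each $n$, a family $\mathcal T_M$ of a bounded number of
$M$-tubes. By maximality, their interiors meet the interior of every $M$-tube of
length greater than $c(M)$.

Let $R$ be given by Lemma \ref{ramsey} for the function $c$ and the bound of Lemma
\ref{width}. Then $\mathcal T=\bigcup_{M\leq R}\mathcal T_M$ consists of a bounded
number of $R$-tubes. Let $I$ be the union of their interiors. Let $F$ be the set of
edges which leave the interior of at least one tube in $\mathcal T$, so $|F|$ is
bounded. By Lemma \ref{ramsey}, a vertex in a component of diameter at least $2R$ is
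within distance $R$ of $I$. If it is not in $I$, it is within distance $R$ of an end
of an edge in $F$. The number of such vertices is bounded.

It remains to make the interiors disjoint. Call an interior layer \emph{clean} if its
distance from the ends of the edges in $F$ exceeds $R$. Each tube has a bounded number
of layers which are not clean. A maximal run of clean layers is the interior of an
$R$-tube, and it lies in a single component of $H_n-F$. On the other hand, the
interior of each tube in $\mathcal T$ is a union of components of $H_n-F$. For each
component contained in $I$, choose one tube of $\mathcal T$ whose interior contains
it, and keep the runs of that tube which lie in that component. The runs kept have the
required properties.
\end{proof}

\subsection{The tubes are periodic}
Fix an enumeration $\sigma$ of $X_n$. Let $L,L'$ be disjoint sets of vertices of
$H_n$ whose union has diameter at most $R$, and let $e,e'$ be enumerations of them.
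The \emph{slice} of $(\sigma,e,e')$ is the colored subgraph of $G_n$ induced on
$X_n\cup L\cup L'$, with each vertex renamed by the enumeration it belongs to and its
place there. Only finitely many slices are possible, and we fix a linear order on
them.

\begin{lem}\label{periodic}
There is $p\geq1$ with the following property. For every $\sigma$ and every $R$-tube
$L_0,\dots,L_{m+1}$ in $H_n$ there are enumerations $e_i$ of $L_i$,
$1\leq i\leq m+1$, such that the slices $s_i$ of $(\sigma,e_i,e_{i+1})$ satisfy
$s_i=s_{i+p}$ for all but a bounded number of $i\leq m-p$.
\end{lem}

\begin{proof}
Neither the tube nor the enumerations are determined by the graph. We therefore place
all possible choices in one functional digraph $\Phi(G_n)$.

Its vertices are the tuples $(\sigma,L^-,L,O)$. Here $\sigma$ enumerates $X_n$, the
sets $L^-,L\subseteq V(H_n)$ are disjoint and non-empty with union of diameter at most
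$R$, and $O$ is a non-empty set of enumerations of $L$. Put
$L^+=\Gamma(L)\setminus(L^-\cup L)$, computed in $H_n$. If $L^+$ is empty or
$L\cup L^+$ has diameter greater than $R$, the tuple has a dummy color and no
successor. Otherwise its color is the least slice $s$ of a triple $(\sigma,e,e^+)$,
where $e\in O$ and $e^+$ enumerates $L^+$. Its successor is $(\sigma,L,L^+,O^+)$,
where $O^+$ consists of those $e^+$ which give the slice $s$ for some $e\in O$.

A transduction produces $\Phi(G_n)$ from $G_n$. Its parameters give distinct names to
the vertices of $X_n$ and provide an auxiliary coloring of $H_n$ as in Remark
\ref{local}, with $d=R$. A tuple is represented uniquely by the vertex of least
auxiliary color in $L$, together with a description in terms of colors and names. The
descriptions come from a fixed finite list, and they index the copies of the universe.
The output is isomorphic to $\Phi(G_n)$ for all admissible parameters. So $\Phi(G_n)$
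is recurrent by Lemma \ref{tools}(1). Take $p$ from Lemma \ref{func}.

Given the tube, let $O_1$ be the set of all enumerations of $L_1$. Following
successors gives a directed path $(\sigma,L_{i-1},L_i,O_i)$, $1\leq i\leq m+1$. Let
$s_1,\dots,s_m$ be its first $m$ colors. They have the required periodicity. Choose
any $e_{m+1}\in O_{m+1}$. Going backwards, the definition of $O_{i+1}$ lets us choose
$e_i\in O_i$ such that $(\sigma,e_i,e_{i+1})$ has the slice $s_i$.
\end{proof}

\subsection{The lengths of the strips}

\begin{proof}[Proof of Theorem \ref{formal1}]
We first show that each $G_n$ has the form $S(\bar\ell)$, with $S$ from a fixed finite
list of schemes. Fix $\sigma$. Take the tubes of Lemma \ref{cover} which lie in
components of diameter at least $2R$, enumerated as in Lemma \ref{periodic}. Cut each
interior after every index $i$ with $s_i\neq s_{i+p}$. This leaves a bounded number of
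intervals of layers, and on each of them the slices have period $p$.

In each interval, set aside the first and the last layer. Group the other layers into
consecutive blocks of $p$ layers, and set aside the remainder. If there are fewer than
two blocks, set aside the whole interval. By periodicity, the blocks are copies of one
cell, consecutive blocks are always joined in the same way, and all blocks are joined
to $X_n$ in the same way. Their only other edges go from the first and last block to
layers which were set aside. So the blocks form a strip.

The components of $H_n$ of diameter less than $2R$ have bounded size. Sort them by
isomorphism type, taking into account their edges to $X_n$. Each type which occurs at
least twice forms a loose strip. All vertices not yet placed in a strip form the core.
The size of the core, the number of strips and the sizes of the cells are bounded.
This gives the finite list.

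In this representation there is a constant $d$ such that two vertices in the same copy
of a cell are at distance at most $d$ in $H_n$. The same holds for vertices in
consecutive copies of a strip which comes from a tube.

For each scheme $S$ in the list we now define a formula $\varphi_S(U_1,\dots,U_s)$. It
quantifies over the vertices of the core and, for each vertex of each cell, over the
set of its copies. Using Remark \ref{local} in $H_n$, it quantifies over a relation
``in the same copy'' and, for strips which are not loose, a relation ``in the next
copy''. It then states the following:
\begin{enumerate}
\item the core and the strips partition the vertices;
\item on each strip, ``in the same copy'' is an equivalence relation with at least two
classes, each containing exactly one copy of each vertex of the cell;
\item on each strip which is not loose, ``in the next copy'' arranges the classes in
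one directed path;
\item colors, edges and non-edges are as prescribed by $S$;
\item $U_j$ is the set of copies of a fixed vertex of the $j$-th cell.
\end{enumerate}
Let $p_S$ be the polynomial defined by $\varphi_S$. If $\bar x^{\bar\ell}$ occurs in
$p_S(G_n)$, then $G_n\cong S(\bar\ell)$. For each $n$, at least one $p_S(G_n)$ is
non-zero.

All the sequences $p_S(G_n)$ are C-finite. By Theorem \ref{sml}, piecewise one of them
is never zero. Apply Lemma \ref{deg}(1) to it with respect to $x_1$, then to its
leading coefficient with respect to $x_2$, and so on. We find that, piecewise, its
lexicographically leading exponent is an affine function $\bar an+\bar b$. The entries
are integers which are at least $2$ for every $n$, so $\bar a\in\N^s$ and all
$b_j\geq2$. Hence $G_n\cong S(\bar an+\bar b)$, which is (2).
\end{proof}

\section{Statement and proof of Theorem \ref{main2}}\label{se:two}

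\begin{thm}\label{formal2}
For any sequence $G_n$ of graphs the following are equivalent.
\begin{enumerate}
\item There are linear orders on the graphs $G_n$ for which every MSOL$_G$-polynomial
is C-finite.
\item Piecewise, $G_n$ is iteratively constructible.
\end{enumerate}
\end{thm}

We reduce this to Theorem \ref{formal1} by compressing the adjacency matrix. Assume
(1), and number the vertices $1,2,\dots$ in their order. Let $E_n(i,j)$ be $1$ if $ij$
is an edge and $0$ otherwise, also when $j\leq0$.

\begin{lem}\label{rows}
There is $p\geq1$ such that, for each vertex $i$ of $G_n$, the number of vertices $j$
with $E_n(i,j)\neq E_n(i,j-p)$ is bounded independently of $i$ and $n$.
\end{lem}

\begin{proof}
The polynomial $\sum_{i,j}E_n(i,j)x^iy^j$ is an MSOL$_G$-polynomial, obtained by
summing over pairs of initial segments. By Lemma \ref{sparse}(1), the function
$(n,i,j)\mapsto E_n(i,j)$ is a finite linear combination of translates of a vector
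partition function. The latter counts the representations of a vector as a
non-negative integer combination of given vectors. It is zero outside the cone they
span, and this cone is a union of finitely many polyhedral cones on each of which it
is a quasi-polynomial \cite{St}.

For fixed $n$ and $i$, therefore, the range of $j$ splits into a bounded number of
intervals on which $E_n(i,j)$ is a quasi-polynomial in $j$ of bounded degree and of
fixed period $p$. A non-constant polynomial of degree $d$ takes a value in $\{0,1\}$
at most $2d$ times. So each residue class modulo $p$ in each interval either has a
bounded number of elements, or $E_n(i,j)$ is constant on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal2}]
By Theorem \ref{fm}, (2) implies (1). Assume (1). Call $(i,j)$ \emph{marked} if
$E_n(i,j)\neq E_n(i,j-p)$, with $p$ from Lemma \ref{rows}. Let $G'_n$ consist of the
vertices of $G_n$ and a new path with two inner vertices for each marked pair, as well
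as for each pair $(i,i+1)$. Colors distinguish the old vertices, the two kinds of
paths, and the two inner vertices of each path.

By Lemma \ref{rows}, the incidence structure of $G'_n$ is the output of a transduction
without parameters on the ordered graph $G_n$. So $G'_n$ is recurrent, and by Theorem
\ref{formal1} we may assume that $G'_n\cong S(\bar an+\bar b)$.

Conversely, $G_n$ is MSOL-definable in $G'_n$. The order and congruence modulo $p$ are
definable from the successor relation, and $ij$ is an edge if and only if the number
of marked pairs $(i,j')$ with $j'\leq j$ and $j'\equiv j\pmod p$ is odd. This number
is bounded, so its parity is definable.

Assign position $0$ to the vertices of $S(\bar b)$, and position $i$ to those added in
the $i$-th step of Lemma \ref{build}. A vertex of $G_n$ is then a pair $(i,q)$, where
$q$ ranges over one fixed finite set for $i=0$ and over another for $1\leq i\leq n$.
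In these coordinates $G'_n$, and hence $G_n$, is MSOL-definable from the linear order
$\{0,\dots,n\}$. MSOL-definable properties of words are regular \cite{CE}. So there is
$m\geq1$ such that the adjacency of $(i,q)$ and $(j,q')$, for $i\leq j$, depends only
on
\[
q,\quad q',\quad [i],\quad [j-i],\quad [n-j].
\]
Here $[u]=u$ for $u<m$, and $[u]=m+(u\bmod m)$ otherwise.

Let $n\geq3m$ range over a residue class modulo $m$. Give private labels to the
vertices in positions greater than $n-2m$, and give every other vertex $(i,q)$ the
label $(q,[i])$. To pass from $G_n$ to $G_{n+m}$, add the new vertices with spare
private labels. Pairs with $i\leq j\leq n-m$ keep their adjacency. A vertex in a
position $j>n-m$ has a private label, and it lies more than $m$ positions after all
vertices without one. So in $G_{n+m}$ it is adjacent to all or none of the vertices
with any given label, in a way that does not depend on $n$. A fixed sequence of
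operations $\delta$ and $\eta$ thus produces the edges of $G_{n+m}$, and a fixed
sequence of operations $\rho$ restores the labeling. This proves (2).
\end{proof}

\section{Examples}\label{se:ex}

\subsection{Progressions are needed}
Let $G_n$ be the path with $n$ edges for even $n$, and the star with $n$ edges for odd
$n$. This sequence is recurrent. It is not a single bounded iteratively constructible
family, since one bounded step raises the maximum degree by at most a constant.

\subsection{Caterpillars and the Tutte polynomial}
Let $w_1w_2\cdots$ be an infinite word over $\{2,3\}$. Let $G_n$ be a path
$v_1,\dots,v_n$ with $w_i$ leaves attached to $v_i$, together with $3n-\sum_{i\leq n}w_i$
isolated edges. For $n\geq1$ the Tutte polynomial of this forest is $x^{4n-1}$,
whatever the word. So all these uncountably many families are recursive in the sense
of \cite{BDS}.

A transduction produces the two orientations of the path, colored by the $w_i$. If
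$G_n$ is recurrent, Lemma \ref{func} therefore shows that $w$ is eventually periodic.
Conversely, an eventually periodic word gives a sequence as in Theorem
\ref{formal1}(2). Thus the MSOL-polynomials single out exactly the eventually periodic
words, while the Tutte polynomial distinguishes none of the words.

\subsection{Cliques}
The cliques $K_n$ satisfy the conditions of Theorem \ref{formal2}. They do not satisfy
those of Theorem \ref{formal1}, since the degree of $x^{|E(K_n)|}$ is quadratic. So the
two theorems characterize different classes.

\section{Conclusion and further research}\label{se:con}

We have shown that, up to interlacing and finitely many terms, both sufficient
conditions of Fischer and Makowsky are necessary. In particular, only countably many
sequences of graphs have C-finite recurrences for all MSOL-polynomials. Each of them
has bounded path-width and a finite description.

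Two questions remain which our arguments do not settle. Theorem \ref{formal2} uses an
order on the vertices, whereas Theorem \ref{formal1} does not.

\begin{problem}
Suppose that all polynomials defined with vertex sets and modular counting
quantifiers, but without an order, are C-finite on $G_n$. Is $G_n$ piecewise
iteratively constructible?
\end{problem}

Also, all our recurrences have constant coefficients. The recurrences of \cite{KM} for
bi-iterative families have C-finite coefficients, and for these the lemmas of Section
\ref{se:seq} would have to be replaced.

\begin{problem}
Describe the sequences of graphs on which every MSOL-polynomial satisfies a linear
recurrence with C-finite coefficients.
\end{problem}

\end{document}
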